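# Reliability of the Gaussian Channel with Noisy Feedback in the Low SNR Regime

Claude

*Autonomous unpublished manuscript*

**Abstract**

With noiseless feedback, the error probability of the Gaussian channel can decay faster than any exponential. Any noise on the feedback link makes the exponent finite, and its value has remained open. We consider passive feedback under an average power constraint. In the low SNR regime we determine the exponent at every rate below capacity and for every level of feedback noise. The optimal scheme is bursty: the transmitter sends an ordinary codeword and, on rare occasions, follows it with a short transmission at very high power. The matching upper bound holds at every bandwidth and rests on Gaussian isoperimetry. At an arbitrary SNR we determine the exponent above a critical rate and in the limit of zero rate.

# 1 Introduction

Feedback does not increase the capacity of the Gaussian channel, but it can make communication far more reliable. Schalkwijk and Kailath [2] obtained a doubly exponential decay of the error probability with noiseless feedback. A physical feedback link is noisy, so one would like to know how much of this gain survives.

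The basic model returns each channel output to the transmitter through a second Gaussian channel, with noise variance $\sigma^2$. Kim, Lapidoth and Weissman [5, 6] proved that the error exponent is then finite, and that at rates below capacity it is of order $1/\sigma^2$ as $\sigma\to0$. Their upper and lower bounds do not meet. Chance and Love [7] gave achievable exponents based on linear inner codes. Other work treats a peak energy constraint [8, 9], or a receiver that may encode its feedback [10, 11]. To our knowledge, the exponent of the basic model has not been determined at any rate strictly between zero and capacity, for any $0<\sigma<\infty$.

Low SNR is the natural place to seek a complete answer. Even without feedback, the exponent at a fixed SNR is known only above a critical rate and at rate zero [3]. In the low SNR limit it is known at all rates [4].

Our approach resembles the treatment of the fading relay channel by Avestimehr and Tse [1]. They use a vanishing duty cycle and high power to make some of the noise in the network harmless. They then show that the failure events that remain are those of the converse. Bursts play a similar role with feedback. A rare burst costs almost no average power, and it removes every error that the transmitter can foresee. We compute the exponent of the remaining errors and prove that no other use of the feedback improves it.

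Let $E(R,P)$ be the best error exponent at rate $R$ (in nats) and SNR $P$, and put

$$\tau=\frac{\sigma^2}{1+\sigma^2}.$$

At low SNR the capacity $C=\frac12\ln(1+P)$ is close to $P/2$, so we write $R=\rho P/2$.

**Theorem 1.1.** *For every $0<\sigma<\infty$ and $0<\rho<1$,*

$$\lim_{P\to0}\frac{E(\rho P/2,P)}{P/2}=F(\rho):=\begin{cases}\dfrac{\big(1-\sqrt{\rho(1-\tau)}\big)^2}{2\tau}, & \rho\le\dfrac{1-\tau}{(1+\tau)^2},\\[3mm] \dfrac1{1+\tau}-\rho, & \dfrac{1-\tau}{(1+\tau)^2}\le\rho\le\dfrac1{(1+\tau)^2},\\[3mm] \dfrac{(1-\sqrt\rho)^2}{\tau}, & \rho\ge\dfrac1{(1+\tau)^2}.\end{cases}\tag{1}$$

For a fixed SNR, define for real $\alpha,\beta$ and $v>0$

$$\Delta=\frac{(\alpha-1)^2P+(\beta-1)^2(1-\tau)+v}{2\tau}-\frac12\ln\frac{ev}{\tau},\qquad J=\frac12\ln\Big(1+\frac{\alpha^2P}{\beta^2(1-\tau)+v}\Big).\tag{2}$$

Let $E_{\sf sp}(R)=\min\{\Delta:J\le R\}$, and let $R_{\sf cr}$ be the smallest minimizer of $E_{\sf sp}(R)+R$ over $R\geq 0$.

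**Theorem 1.2.** *For every $0<\sigma<\infty$ and $P>0$ we have $R_{\sf cr}<C$, and*

$$E(R,P)=E_{\sf sp}(R)\quad\text{for all positive }R\in[R_{\sf cr},C).$$

*Moreover, $\lim_{R\to0}E(R,P)=P/(4\tau)$.*

Table 1 places the first result next to the classical ones.

| Scenario | Exponent divided by $P/2$ |
|---|---|
| No feedback [4] | $\frac12-\rho$ for $\rho\le\frac14$, and $(1-\sqrt\rho)^2$ for $\rho\ge\frac14$ |
| Noiseless feedback [2] | $\infty$ |
| Noisy feedback, bursty retransmission | $F(\rho)$ |
| Noisy feedback, upper bound for all codes | $F(\rho)$ |

Table 1: Error exponents at low SNR and rate $\rho P/2$.

Several ingredients come from earlier work. Rare high-energy retransmission goes back to Kramer [12]. It was applied to noisy feedback in the detection and retransmission protocol of [6], of which our protocol is a variant. The change of measure in Section 5.2 follows the approach of [5] and of Haroutunian [13]. The packing step in Section 4.1 is the argument of Rankin [14] and Elias. Our contributions are the dimension-free converse of Section 4.1 and the exact evaluation of both the achievable exponent and the bounds.

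# 2 The Effect of Noise on the Feedback Link

This section motivates (1) and is not used in the proofs. The forward noise is the sum of a part that the transmitter learns through feedback, of variance $1-\tau$, and a hidden part, of variance $\tau$. Suppose the message selects one of $e^{\rho a^2/2}$ orthogonal pulses of amplitude $a$. We measure exponents in units of $a^2/2$.

The largest wrong output is typically about $a\sqrt\rho$. An error occurs if the correct output drops to this level, which without feedback has exponent $(1-\sqrt\rho)^2$. If the transmitter repairs every drop that it sees, the whole drop must come from the hidden noise. The exponent is then divided by $\tau$, which gives the last line of (1).

At low rates, errors are caused by a single rival. The visible noise typically lifts some rival to $a\sqrt{\rho(1-\tau)}$. This happens in almost every block, so rare bursts cannot prevent it. The hidden noise closes the remaining gap from both sides, which gives the first line of (1).

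For example, take $\sigma^2=1$. Feedback then doubles the exponent for all $\rho\ge4/9$. At $\rho=1/4$ it raises the exponent from $1/4$ to $5/12$.

# 3 Model

A message $W$ is uniform on $\{1,\dots,M\}$. At time $i=1,\dots,n$ the receiver observes $Y_i$ and the transmitter then observes $\tilde Y_i$, where

$$Y_i=X_i+Z_i,\qquad \tilde Y_i=Y_i+\tilde Z_i.$$

The noises $Z_i\sim\mathcal N(0,1)$ and $\tilde Z_i\sim\mathcal N(0,\sigma^2)$ are independent of each other, over time, and of $W$. The input $X_i$ is a function of $W$ and $\tilde Y_1,\dots,\tilde Y_{i-1}$. The power constraint is $\mathbb E\|X\|^2\le nP$.

The decoder partitions $\mathbb R^n$ into regions $\mathcal D_1,\dots,\mathcal D_M$, and $P_e$ denotes the average error probability. The reliability function $E(R,P)$ is the supremum of $\limsup-\frac1n\ln P_e$ over sequences of codes with $n\to\infty$ and $\liminf\frac1n\ln M\ge R$.

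Define

$$S_i=\frac{Z_i+\tilde Z_i}{1+\sigma^2},\qquad N_i=Z_i-S_i.$$

These are independent Gaussian variables with variances $1-\tau$ and $\tau$. The transmitter knows its own inputs, so observing $\tilde Y_i$ is equivalent to observing $S_i$. The channel is therefore

$$Y=X+S+N,\qquad X_i=X_i(W,S_1,\dots,S_{i-1}),\tag{3}$$

with $N$ independent of $(W,S)$.

We write $\gamma_s$ for the law $\mathcal N(0,sI_n)$ and $Q$ for the standard Gaussian tail function. We often use $Q(y)=e^{-y^2(1+o(1))/2}$ as $y\to\infty$.

# 4 The Reliability Function at Low SNR

## 4.1 The Upper Bound on the Exponent

The following bound involves the energy of a code but not its length.

**Theorem 4.1.** *Fix $0<\rho<1$. Consider any sequence of codes, of arbitrary lengths, with $\mathbb E\|X\|^2\le a^2$, $a\to\infty$ and $\ln M\ge(\rho-o(1))a^2/2$. Then*

$$\limsup\,-\frac{2}{a^2}\ln P_e\ \le\ \min_{0\le t\le\tau}\frac{\big(1-\sqrt{\rho(1-t)}\big)^2}{\tau+t}=F(\rho).\tag{4}$$

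*Proof.* We first check the equality. With $x=\sqrt{1-t}$, the expression being minimized is $(1-\sqrt\rho\,x)^2/(1+\tau-x^2)$. Its derivative in $x$ has the sign of $x-\sqrt\rho(1+\tau)$. The minimizer is thus the point of $[\sqrt{1-\tau},1]$ nearest to $\sqrt\rho(1+\tau)$, and substitution gives (1).

By continuity it suffices to prove the bound for each $t\in(0,\tau)$. Suppose it fails for some such $t$. Then along a subsequence

$$P_e\le e^{-(\tau+t)h^2a^2/2}$$

for a constant $h$ with $(\tau+t)h>1-\sqrt{\rho(1-t)}$. Decreasing $h$ if necessary, we may assume

$$1-\sqrt{\rho(1-t)}<(\tau+t)h<1.\tag{5}$$

All $o(1)$ terms below are uniform in the message and the blocklength.

*Step 1: good messages.* Call $m$ good if

$$\mathbb E[\|X\|^2\mid W=m]\le a^2+a\quad\text{and}\quad\mathbb P\{\text{error}\mid W=m\}\le2(1+a)P_e.$$

By Markov's inequality, at least a fraction $1/(1+a)$ of the messages satisfy the first condition, and at most a fraction $1/(2+2a)$ violate the second. Hence at least $M/(2+2a)$ messages are good.

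Write $N=N'+N''$, with independent $N'\sim\gamma_{\tau-t}$ and $N''\sim\gamma_t$. For each good $m$ define

$$B_m=\big\{y:\mathbb P\{y+N''\notin\mathcal D_m\}\le e^{-th^2a^2}\big\},$$

$$A_m=\big\{u:\mathbb P\{u+N'\notin B_m\}\le2a(1+a)e^{-(\tau-t)h^2a^2/2}\big\}.$$

Both sets are closed, because Gaussian smoothing of an indicator gives a continuous function.

Let $U=X+S$, and let $\nu_m$ be its law given $W=m$. By (3), $U$ is independent of $(N',N'')$. Markov's inequality gives

$$\mathbb P\{U+N'\notin B_m\mid W=m\}\le2(1+a)e^{-(\tau-t)h^2a^2/2}.$$

A second application gives $\nu_m(A_m)\ge1-1/a$.

*Step 2: the sets $A_m$ are not too small.* Given $W=m$, the values $U_1,\dots,U_{i-1}$ determine $S_1,\dots,S_{i-1}$ recursively, and hence determine $X_i$. The conditional law of $U_i$ given these values is $\mathcal N(X_i,1-\tau)$. The chain rule for relative entropy yields

$$D(\nu_m\|\gamma_{1-\tau})=\frac{\mathbb E[\|X\|^2\mid W=m]}{2(1-\tau)}\le\frac{a^2+a}{2(1-\tau)}.$$

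By data processing, the left side is at least $\nu_m(A_m)\ln(1/\gamma_{1-\tau}(A_m))-\ln2$. Therefore

$$\gamma_{1-\tau}(A_m)\ge Q\Big(\frac r{\sqrt{1-\tau}}\Big)\quad\text{with }r=a(1+o(1)).\tag{6}$$

*Step 3: the sets $B_m$ are not too small.* Every $u\in A_m$ satisfies

$$\mathbb P\{u+N'\in B_m\}\ge1-Q\Big(\frac d{\sqrt{\tau-t}}\Big)\quad\text{with }d=(\tau-t)ha(1+o(1)).$$

By (5), $d<r$ for large $a$. Let $G\sim\gamma_{1-\tau}$ be independent of $N'$, so that $G+N'\sim\gamma_{1-t}$, and let $x\ge0$.

By (6) and Lemma A.1, $G$ lies within distance $x$ of $A_m$ with probability at least $Q((r-x)/\sqrt{1-\tau})$. For each such value of $G$, Lemma A.2 bounds the conditional probability that $G+N'\in B_m$. Together they give

$$\gamma_{1-t}(B_m)\ge Q\Big(\frac{r-x}{\sqrt{1-\tau}}\Big)\,Q\Big(\frac{x-d}{\sqrt{\tau-t}}\Big).$$

Choose $x=d+(r-d)(\tau-t)/(1-t)$. The squares of the two arguments then add up to $(r-d)^2/(1-t)$, so

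$$\gamma_{1-t}(B_m)\ge Q\Big(\frac{r'}{\sqrt{1-t}}\Big)\quad\text{with }r'=\big(1-(\tau-t)h\big)a(1+o(1)).\tag{7}$$

*Step 4: two of the sets $B_m$ are close.* By (5) we can fix $\xi\in(0,2th)$ such that

$$0<1-(\tau-t)h-\xi<\sqrt{\rho(1-t)}.$$

Let $B_m^+$ be the set of points within distance $\xi a$ of $B_m$. By (7) and Lemma A.1,

$$\gamma_{1-t}(B_m^+)\ge e^{-(\rho'+o(1))a^2/2},\qquad\rho'=\frac{(1-(\tau-t)h-\xi)^2}{1-t}<\rho.$$

There are at least $e^{(\rho-o(1))a^2/2}$ good messages, so the sum of these measures tends to infinity. Some point $z$ therefore belongs to $L$ of the sets $B_m^+$, with $L\to\infty$.

From each of the corresponding sets $B_m$ choose a point within distance $\xi a$ of $z$. By Lemma A.3, there are $m\ne j$ and points $y\in B_m$, $y'\in B_j$ with

$$\|y-y'\|\le\sqrt2\,\xi a(1+o(1)).\tag{8}$$

*Step 5: no two of the sets $B_m$ are close.* Define $d'$ by $Q(d'/\sqrt t)=e^{-th^2a^2}$, so that $d'=\sqrt2\,tha(1+o(1))$. Since $\mathcal D_m$ and $\mathcal D_j$ are disjoint,

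$$\mathbb P\{y+N''\in\mathcal D_m\}\ge1-Q(d'/\sqrt t),\qquad\mathbb P\{y'+N''\in\mathcal D_m\}\le Q(d'/\sqrt t).$$

Lemma A.2 now forces $\|y-y'\|\ge2d'=\sqrt2\,(2th)a(1+o(1))$. This contradicts (8), because $\xi<2th$. □

Taking $a^2=nP$ gives, at every SNR,

$$E(R,P)\le\frac P2\,F\Big(\frac{2R}P\Big),\qquad0<R<\frac P2.\tag{9}$$

The parameter $t$ divides the hidden noise between two roles. The part $N'$ acts as in a sphere-packing bound, and the part $N''$ acts as in a minimum-distance bound. Step 2 is the only place where the causality of the encoder is used.

## 4.2 The Bursty Retransmission Protocol

The transmitter first sends a codeword without using the feedback. It then knows $S$, and can compute the probability that the receiver is about to err. If this probability is too high, it sends the message again in a burst. Otherwise it stays silent.

**Lemma 4.2.** *Fix $R,P>0$ and a number $\eta$. Suppose that for each large $n$ there is a code without feedback having $M=\lceil e^{nR}\rceil$ codewords, each of energy at most $nP$. Let $p(m,s)$ be its error probability given $W=m$ and $S=s$. If*

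$$\mathbb P\{p(W,S)>e^{-n\eta}\}=O(n^{-5}),$$

*then $E(R,P)\ge\eta$.*

*Proof.* Let $k=\lceil\ln(M+1)/\ln n\rceil$, which is $O(n/\ln n)$. Assign to the messages distinct nonzero vectors in $\{0,n,2n,\dots,(n-1)n\}^k$.

After the codeword, use the channel $k$ more times. Send the vector assigned to $W$ if $p(W,S)>e^{-n\eta}$, and send zeros otherwise. The expected energy of this phase is at most $kn^4\cdot O(n^{-5})$, which is less than $kP$ for large $n$. The power constraint thus holds over the $n+k$ channel uses.

The receiver rounds each of the last $k$ outputs to the nearest multiple of $n$. If the result is the vector of a message, it declares that message. Otherwise it applies the original decoder to the first $n$ outputs.

Rounding fails with probability at most $2kQ(n/2)$. When it succeeds, an error requires that no burst was sent and that the original decoder errs. Hence

$$P_e\le e^{-n\eta}+2kQ(n/2).$$

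The second term decays faster than any exponential, and $k=o(n)$. □

The bursts let us replace the average of $p(W,S)$ by its typical value, which can be exponentially smaller.

## 4.3 The Achievable Exponent of Bursty Retransmission

We use nearly orthogonal codewords, which play the role of pulse position modulation at finite bandwidth.

**Theorem 4.3.** *Let $R,P>0$, $\rho=2R/P$ and $\epsilon=3\sqrt R$. For all $\lambda,\kappa\in(0,1]$ and $b>0$,*

$$E(R,P)\ge\frac P2\,\lambda\Big[2b(1-\epsilon)-b^2\big(\lambda(1+\epsilon)^2\tau+\tau+\kappa(1-\tau)\big)-\frac\rho\kappa\Big].\tag{10}$$

*Proof.* Draw $M=\lceil e^{nR}\rceil$ vectors independently and uniformly from $\{\pm n^{-1/2}\}^n$. By Hoeffding's inequality, the probability that some pair has inner product larger than $\epsilon$ in absolute value is at most $M^2e^{-n\epsilon^2/2}$. This is less than one for large $n$. Fix unit vectors $e_1,\dots,e_M$ with $|\langle e_j,e_m\rangle|\le\epsilon$ for $j\ne m$.

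The codewords are $ae_m$, with $a^2=nP$. The decoder maximizes $V_j=\langle e_j,Y\rangle$. Put $s_j=\langle e_j,S\rangle$, $w_j=\langle e_j,N\rangle$ and $\mu=ba$. Given $W=m$, for $j\neq m$,

$$V_j-V_m\le-a(1-\epsilon)+s_j-s_m+w_j-w_m.$$

Following Gallager [4], we bound the indicator of an error by $\big(\sum_{j\ne m}e^{\mu(V_j-V_m)}\big)^\lambda$.

Given $w_m$, each $w_j$ is Gaussian with mean at most $\epsilon|w_m|$ and variance at most $\tau$. Apply Jensen's inequality conditionally on $w_m$, and then use $\mathbb Ee^{c|w_m|}\le2e^{c^2\tau/2}$ with $c=\lambda\mu(1+\epsilon)$. This gives

$$p(m,S)\le2\exp\Big(-\lambda\mu a(1-\epsilon)-\lambda\mu s_m+\frac{\lambda^2\mu^2(1+\epsilon)^2\tau+\lambda\mu^2\tau}2\Big)\Big(\sum_{j\ne m}e^{\mu s_j}\Big)^\lambda.\tag{11}$$

Each $s_j$ is $\mathcal N(0,1-\tau)$. Outside an event of probability at most $n^{-5}+Q(n^{1/4})$, we therefore have $s_m\ge-n^{1/4}$ and, by Markov's inequality,

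$$\Big(\sum_{j\ne m}e^{\mu s_j}\Big)^\kappa\le\sum_{j\ne m}e^{\kappa\mu s_j}\le n^5Me^{\kappa^2\mu^2(1-\tau)/2}.$$

Substitute these bounds in (11), and note that $\mu n^{1/4}=o(n)$ and $\ln M=\rho a^2/2+o(n)$. The hypothesis of Lemma 4.2 then holds for every $\eta$ smaller than the right side of (10). □

*Proof of Theorem 1.1.* The upper bound is (9). For the lower bound, fix $\rho$ and let $P\to0$, so that $\epsilon\to0$. Choose

$$b=\frac1{\tau(1+\lambda)+\kappa(1-\tau)}.$$

The right side of (10), divided by $P/2$, tends to $\lambda(b-\rho/\kappa)$. It remains to choose $\lambda$ and $\kappa$.

- In the first range of (1), let $q=\sqrt{\rho(1-\tau)}$, $\lambda=1$ and $\kappa=\frac{2\tau q}{(1-\tau)(1-q)}$. The condition $\kappa\le1$ is exactly the condition defining this range. Then $b=\frac{1-q}{2\tau}$ and $\frac\rho\kappa=\frac{q(1-q)}{2\tau}$, so the limit is $\frac{(1-q)^2}{2\tau}$.
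- In the second range, take $\lambda=\kappa=1$. The limit is $\frac1{1+\tau}-\rho$.
- In the third range, take $\kappa=1$ and $\lambda=(\rho^{-1/2}-1)/\tau$, which is at most one. Then $b=\sqrt\rho$, and the limit is $(1-\sqrt\rho)^2/\tau$.

In each range the limit equals $F(\rho)$. □

Thus the transmitter gains nothing in the exponent by adapting each symbol to the feedback. One decision at the end of the block is enough.

## 4.4 Reliability per Unit Energy

Suppose now that the bandwidth is unlimited. A code has expected energy at most $\mathcal E\to\infty$, carries $(\rho-o(1))\mathcal E/2$ nats, and may have any length. Theorem 4.1 covers all such codes. Theorem 1.1 supplies codes that approach its bound, by spreading the energy over about $\mathcal E/P$ channel uses with $P$ small.

**Corollary 4.4.** *With unlimited bandwidth, the supremum of $\limsup-\frac1{\mathcal E}\ln P_e$ is $F(\rho)/2$ for every $0<\rho<1$.*

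# 5 Extensions to Arbitrary SNR

In this section $P$ is fixed, and we prove Theorem 1.2.

## 5.1 The Exponent at Zero Rate

By (9), $\limsup_{R\to0}E(R,P)\le P/(4\tau)$. In (10), take $\lambda=1$, $b=1/(2\tau)$ and $\kappa=\sqrt\rho$, and let $R\to0$. The right side tends to $P/(4\tau)$, which proves the last claim of Theorem 1.2.

The average power constraint matters here. Under a peak energy constraint, even noiseless feedback gives an exponent of at most $P/2$ (see [9]). The value $P/(4\tau)$ exceeds this whenever $\sigma^2<1$.

## 5.2 The Upper Bound at Positive Rates

**Lemma 5.1.** *The function $E_{\sf sp}$ is convex, it is continuous on $(0,\infty)$, and $R_{\sf cr}<C$.*

*Proof.* Use the variables $(\alpha,\beta,y)$, where $y=\alpha^2P+\beta^2(1-\tau)+v$. Then $v$ is concave, and $\Delta$ is an affine function minus $\frac12\ln v$. So $\Delta$ is convex. The function $J=-\frac12\ln(1-\alpha^2P/y)$ is also convex. Hence $E_{\sf sp}$ is convex, and being finite it is continuous on $(0,\infty)$.

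The minima defining $E_{\sf sp}$ and $R_{\sf cr}$ exist because $\Delta\ge0$ has compact sublevel sets. Taking $\beta=1$, $v=\tau$ and $\alpha$ near one shows that $E_{\sf sp}(C-x)=O(x^2)$ as $x\downarrow0$. Thus $E_{\sf sp}(R)+R$ takes values below $C$, while it is at least $C$ for $R\ge C$. □

**Theorem 5.2.** *For all $R>0$, $E(R,P)\le E_{\sf sp}(R)$.*

*Proof.* Fix $(\alpha,\beta,v)$ with $J<R$. Let $\Delta'$ and $J'$ denote (2) with $P$ replaced by $P'$. Choose $P'>P$ and $\delta>0$ so that $J'+\delta<R$.

By Markov's inequality, the event $\mathcal G=\{\|X\|^2\le nP'\}$ has probability at least $1-P/P'$. Let $\bar X_i=X_i$ if $\sum_{l\le i}X_l^2\le nP'$, and let $\bar X_i=0$ otherwise. Then $\bar X$ is causal, $\|\bar X\|^2\le nP'$ always, and $\bar X=X$ on $\mathcal G$.

Define a new law $\tilde{\mathbb P}$ under which $(W,S)$ keeps its distribution and

$$N=(\alpha-1)\bar X+(\beta-1)S+V,$$

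where $V\sim\gamma_v$ is independent of $(W,S)$. The probability of $\mathcal G$ is unchanged. The likelihood ratio satisfies

$$\ln\frac{d\tilde{\mathbb P}}{d\mathbb P}=\frac{\|N\|^2}{2\tau}-\frac{\|V\|^2}{2v}-\frac n2\ln\frac v\tau.$$

Under $\tilde{\mathbb P}$, the terms $\langle\bar X,S\rangle$, $\langle\bar X,V\rangle$ and $\langle S,V\rangle$ are sums of martingale differences and have variance $O(n)$. By Chebyshev's inequality,

$$\tilde{\mathbb P}\Big\{\ln\frac{d\tilde{\mathbb P}}{d\mathbb P}\le n(\Delta'+\delta)\Big\}\to1.\tag{12}$$

On $\mathcal G$ the channel output equals $\bar Y=\alpha\bar X+\zeta$, where $\zeta=\beta S+V$ has variance $\omega=\beta^2(1-\tau)+v$ per coordinate. We show that decoding from $\bar Y$ fails, by the usual strong converse argument.

Write $S=c\zeta+S'$, with a constant $c$ chosen so that $S'$ is independent of $\zeta$. Given $S'$ and $W=m$, the input $\bar X_i$ is a function of $\bar Y_1,\dots,\bar Y_{i-1}$. The conditional density $q_m$ of $\bar Y$ is therefore a product of $\mathcal N(\alpha\bar X_i,\omega)$ densities. Let $q_0$ be the density of $\gamma_{\omega+\alpha^2P'}$. Then

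$$\ln\frac{q_W(\bar Y)}{q_0(\bar Y)}=nJ'+\frac{\|\alpha\bar X+\zeta\|^2}{2(\omega+\alpha^2P')}-\frac{\|\zeta\|^2}{2\omega}.$$

By Chebyshev's inequality again, this is at most $n(J'+\delta)$ with probability tending to one. The probability that this bound holds and also $\bar Y\in\mathcal D_W$ is at most

$$\frac1M\sum_me^{n(J'+\delta)}\int_{\mathcal D_m}q_0=\frac{e^{n(J'+\delta)}}M\to0.$$

So under $\tilde{\mathbb P}$, with probability at least $1-P/P'-o(1)$, the original code errs and the event in (12) holds. It follows that

$$P_e\ge\big(1-P/P'-o(1)\big)e^{-n(\Delta'+\delta)}.$$

Letting $\delta\downarrow0$ and $P'\downarrow P$ gives $E(R,P)\le\Delta$. Now minimize over the parameters with $J<R$, and use the continuity of $E_{\sf sp}$. □

## 5.3 The Achievable Scheme: Spherical Codes with Bursts

**Theorem 5.3.** *For all $R>0$,*

$$E(R,P)\ge E_{\sf r}(R):=\min_{R'\ge R}\big\{E_{\sf sp}(R')+R'-R\big\}.$$

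*Proof.* Draw $M=\lceil e^{nR}\rceil$ codewords independently and uniformly from the sphere of radius $\sqrt{nP}$. Decode by maximum correlation.

Condition on the transmitted codeword $x$ and on $S=s$. Let $s_\perp$ be the component of $s$ orthogonal to $x$, and let $Y_\perp$ be the component of $Y$ orthogonal to both. Define

$$\hat\alpha=\frac{\langle Y,x\rangle}{nP},\qquad\hat\beta=\frac{\langle Y,s_\perp\rangle}{\|s_\perp\|\sqrt{n(1-\tau)}},\qquad\hat v=\frac{\|Y_\perp\|^2}n.$$

These variables are conditionally independent. The first two are Gaussian, with variances $\tau/(nP)$ and $\tau/(n(1-\tau))$. The variable $n\hat v/\tau$ is chi-square with $n-2$ degrees of freedom.

Call $(x,s)$ typical if the means of $\hat\alpha$ and $\hat\beta$ are both within $n^{-1/4}$ of one. By Gaussian and chi-square tail bounds, an atypical pair has probability $e^{-\Omega(\sqrt n)}$. Along any sequence of typical pairs, $(\hat\alpha,\hat\beta,\hat v)$ satisfies the large deviation principle with good rate function $\Delta$.

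Let $\hat J=J(\max\{\hat\alpha,0\},\hat\beta,\hat v)$. When $\hat\alpha>0$, the angle between $x$ and $Y$ has sine $e^{-\hat J}$. By Lemma A.4 and the union bound, the error probability given $(x,s)$, averaged over the other codewords, is at most

$$\mathbb E\min\{1,Me^{-(n-1)\hat J}\}\le2e^R\Big(\mathbb E\,e^{-n[\hat J-R]^+}\Big)^{(n-1)/n}.\tag{13}$$

We use the upper bound in Varadhan's lemma [16, Section 4.3]. It states that for a good rate function $\Delta$ and a lower semicontinuous $f\ge0$,

$$\limsup\frac1n\ln\mathbb Ee^{-nf}\le-\inf(\Delta+f).$$

Replacing a negative $\alpha$ by zero only lowers $\Delta$. The infimum in our case is therefore at least $\inf\{\Delta+[J-R]^+\}$, which is at least $E_{\sf r}(R)$.

Applying this along a worst sequence of typical pairs, we find that (13) is at most some $\pi_n=e^{-nE_{\sf r}(R)+o(n)}$, uniformly over typical pairs. By Markov's inequality over the random codebook, the message and $S$, some codebook satisfies

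$$\mathbb P\{p(W,S)>n^5\pi_n\}\le n^{-5}+e^{-\Omega(\sqrt n)}.$$

Lemma 4.2 then applies for every $\eta<E_{\sf r}(R)$. □

By convexity, $E_{\sf sp}(R')+R'$ is nondecreasing for $R'\ge R_{\sf cr}$. Hence $E_{\sf r}(R)=E_{\sf sp}(R)$ for $R\ge R_{\sf cr}$, and the proof of Theorem 1.2 is complete.

# 6 Conclusion

We determined the reliability function of the Gaussian channel with passive noisy feedback at low SNR, for all rates and all feedback noise levels. A nearly orthogonal code followed by a rare burst is optimal. Near capacity and at zero rate, feedback multiplies the exponent by exactly $1+1/\sigma^2$.

At a fixed positive SNR, bursts are also optimal above a critical rate and in the limit of zero rate. We have not determined the exponent for $0<R<R_{\sf cr}$ at a fixed SNR, where the corresponding problem without feedback is open as well. Our upper bounds remain valid under a peak energy constraint, but our protocol does not satisfy that constraint.

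# A Appendix: Some Gaussian Preliminaries

**Lemma A.1** (Gaussian isoperimetric inequality [15]). *Let $A\subset\mathbb R^n$ be closed, with $\gamma_s(A)\ge Q(r/\sqrt s)$. For every $x\ge0$, the set of points within distance $x$ of $A$ has $\gamma_s$-measure at least $Q((r-x)/\sqrt s)$.*

**Lemma A.2.** *Let $G\sim\gamma_s$ and let $B$ be a Borel set. If $\mathbb P\{u+G\in B\}\ge1-Q(d/\sqrt s)$, then for every $u'$,*

$$\mathbb P\{u'+G\in B\}\ge Q\Big(\frac{\|u-u'\|-d}{\sqrt s}\Big).$$

*Proof.* The case $u'=u$ is trivial. Otherwise let $e$ be the unit vector pointing from $u$ to $u'$. By the Neyman–Pearson lemma, among the sets satisfying the hypothesis, the half-space $\{y:\langle y-u,e\rangle\le d\}$ minimizes $\mathbb P\{u'+G\in B\}$. For this half-space the claim holds with equality. □

**Lemma A.3** (Rankin [14]). *Among $L\ge2$ points within distance $x$ of a point $z$, some two are at distance at most $x\sqrt{2L/(L-1)}$.*

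*Proof.* We have $\sum_{i\ne j}\|y_i-y_j\|^2\le2L\sum_i\|y_i-z\|^2\le2L^2x^2$, and the sum on the left has $L(L-1)$ terms. □

**Lemma A.4.** *For $n\ge2$ and $0\le\phi\le\pi/2$, a uniform point on the unit sphere of $\mathbb R^n$ lies within angle $\phi$ of a given direction with probability at most $(\sin\phi)^{n-1}$.*

*Proof.* The probability is $\int_0^\phi\sin^{n-2}\psi\,d\psi$ divided by $\int_0^\pi\sin^{n-2}\psi\,d\psi$. Substituting $\sin\psi=z\sin\phi$, the numerator becomes

$$(\sin\phi)^{n-1}\int_0^1\frac{z^{n-2}\,dz}{\sqrt{1-z^2\sin^2\phi}}\le(\sin\phi)^{n-1}\int_0^{\pi/2}\sin^{n-2}\psi\,d\psi.\qquad\square$$
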